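\documentclass[fontsize=11pt,a4paper,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
 {\noindent\textit{Proof of Claim~\theclaim.}}
 {\hfill$\triangle$\par\medskip}
\newcommand{\cA}{\mathcal{A}}

\title{Arrangements of Pseudocircles:\\ Counting Touchings with Circulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum (1972) conjectured that a simple arrangement of $n$ pairwise intersecting pseudocircles has at most $2n-2$ digons, or equivalently at most $2n-2$ touchings. Felsner, Roch and Scheucher (2022) proved this when three of the pseudocircles touch pairwise, and Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay (2024) proved it in general. Both proofs rest on the Hanani--Tutte theorem.

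We give a short proof of the general bound which uses only the Jordan curve theorem and a dimension count. If there are $m$ touchings, then the circulations of the touching graph form a space of dimension at least $m-n+1$. We embed this space into one of dimension at most $m/2$.

\medskip
\noindent{\small\textbf{Keywords.} arrangement of pseudocircles -- touching -- digon -- circulation -- Gr\"unbaum's conjecture}
\end{abstract}

\section{Introduction}

Let $\cA$ be a family of $n$ simple closed curves on the sphere. It is an \emph{arrangement of pairwise intersecting pseudocircles} if every two curves have either exactly two common points, both \emph{crossings}, or exactly one, a \emph{touching}. The arrangement is \emph{simple} if no point lies on three curves. The curves form a finite plane graph, so we may take them to be piecewise linear. A \emph{digon} is a cell of this graph whose boundary consists of two edges and two crossings. The \emph{touching graph} $T(\cA)$ has a vertex for each pseudocircle and an edge for each touching pair.

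\subsection{Digons and touchings}

For every $n\ge4$, Gr\"unbaum~\cite{G} found an arrangement with $2n-2$ digons. He expected that this cannot be improved.

\begin{conjecture}[{Gr\"unbaum \cite[Conjecture~3.6]{G}}]\label{conj}
The number of digons in a simple arrangement of $n\ge3$ pairwise intersecting pseudocircles is at most $2n-2$.
\end{conjecture}

Since digons can be shrunk to touchings, it is enough to count touchings. Agarwal et al.~\cite{ANPPSS} settled the \emph{cylindrical} case, in which some two cells are separated by all pseudocircles. The main theorem of Felsner, Roch and Scheucher~\cite{FRS} states that there are at most $2n-2$ touchings whenever $T(\cA)$ contains a triangle. Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay then proved the conjecture, first for circles~\cite{ADKPR1} and afterwards for all pseudocircles~\cite{ADKPR2}.

This note gives a simpler proof of the theorem of~\cite{FRS}. The argument has no use for the triangle, so it also yields the general result of~\cite{ADKPR2}.

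\begin{theorem}\label{thm}
A simple arrangement of $n\ge1$ pairwise intersecting pseudocircles has at most $2n-2$ touchings.
\end{theorem}

\begin{corollary}\label{cor}
In a simple arrangement of $n\ge3$ pairwise intersecting pseudocircles, the number of digons plus the number of touchings is at most $2n-2$. In particular, Conjecture~\ref{conj} holds.
\end{corollary}

The proofs are in Sections~\ref{sec:thm} and~\ref{sec:cor}. They use none of the results cited above.

\subsection{Related Work and Discussion}

The earlier proofs for pseudocircles all establish the planarity of an auxiliary graph. Agarwal et al.~\cite{ANPPSS} draw the touching graph of an arrangement of pseudoparabolas so that independent edges cross evenly, and apply the strong Hanani--Tutte theorem. In~\cite{FRS} the arrangement is redrawn and enlarged to a cylindrical one, to which a refinement of that argument is applied. In~\cite{ADKPR2} the bipartite double cover of the digon graph is drawn along an additional pseudocircle. A case analysis over the cyclic orders of four endpoints shows that independent edges cross evenly, and the Hanani--Tutte theorem and Euler's formula finish the proof.

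The proof below needs no drawing of a graph, no planarity criterion and no analysis of cyclic orders of endpoints. Its one substantial topological step is Claim~\ref{cl:opposite}, which comes down to the fact that two closed curves cannot cross exactly once.

Some ingredients are taken from earlier work. The shrinking of digons, and the fact that a pseudocircle is touched from one side only, both appear in~\cite{FRS}. Our discs $D_\alpha$ correspond to the digon-regions of~\cite{ADKPR2}, where it is also noted that a third curve visits the two regions of a digon one after the other. Asking which of two touching curves is met first by a third one is the idea behind the drawing rules of~\cite{ANPPSS,ADKPR2}. Comparing a cycle space with a set of faces is classical, as in Mac Lane's planarity criterion~\cite{M}. Algebraic arguments about cycles in drawings go back to Tutte~\cite{T}; see~\cite{B} for a recent example. To our knowledge, the new step is the linear map in Claim~\ref{cl:map}.

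The count has a topological reading, which the proof does not need. Order the edges at each vertex of $T(\cA)$ as the touchings occur along the pseudocircle, oriented as in Section~\ref{sec:thm}, and twist every edge. The cycles in the proof of Claim~\ref{cl:balanced} are the faces of the resulting embedding. For a connected touching graph, Claim~\ref{cl:map} says that this embedding has Euler characteristic at least~$1$. This agrees with the planarity of the double cover shown in~\cite{ADKPR2}, and with the connection between Conjecture~\ref{conj} and quadrangulations of the projective plane described by Dam\'asdi~\cite{D}.

\section{Proof of Theorem~\ref{thm}}\label{sec:thm}

\noindent\textbf{Theorem~\ref{thm}.} \emph{A simple arrangement of $n\ge1$ pairwise intersecting pseudocircles has at most $2n-2$ touchings.}

\begin{proof}
Suppose that $\cA$ is a counterexample with $n$ minimal, and let $m$ be its number of touchings. Then $n\ge2$, and every pseudocircle has at least three touchings, since otherwise deleting it would leave a smaller counterexample.

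The pseudocircles that touch a given pseudocircle $\alpha$ all lie on the same side of $\alpha$. Indeed, two on opposite sides could meet only on $\alpha$, which simplicity forbids. Let $D_\alpha$ be the closed disc on the \emph{other} side of $\alpha$, and orient $\alpha$ so that $D_\alpha$ is on its left. Any other pseudocircle meets $D_\alpha$ in a closed arc if it crosses $\alpha$, and in a single point if it touches~$\alpha$.

Let $\alpha$ and $\beta$ touch at $q$. The connected set $D_\alpha\setminus\{q\}$ avoids $\beta$ and contains points outside $D_\beta$, namely those of $\alpha\setminus\{q\}$. Hence $D_\alpha\cap D_\beta=\{q\}$. A third pseudocircle $\gamma$ avoids $q$, so $\gamma\cap D_\alpha$ and $\gamma\cap D_\beta$ are disjoint. The rest of $\gamma$ therefore consists of two open arcs:
\[
\gamma_{\alpha\beta}\ \text{ leads from $D_\alpha$ to $D_\beta$,}
\qquad
\gamma_{\beta\alpha}\ \text{ leads from $D_\beta$ to $D_\alpha$.}
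\]

\begin{claim}\label{cl:opposite}
Let $\alpha,\beta,\gamma,\delta$ be distinct, let $\alpha$ touch $\beta$, and let $\gamma$ touch $\delta$ at $p$. Then $p\in\gamma_{\alpha\beta}$ if and only if $p\in\delta_{\beta\alpha}$.
\end{claim}

\begin{claimproof}
See Figure~\ref{fig}(a). If $p\in D_\alpha\cup D_\beta$, then neither statement holds. Otherwise $p$ lies on exactly one of $\gamma_{\alpha\beta},\gamma_{\beta\alpha}$ and on exactly one of $\delta_{\alpha\beta},\delta_{\beta\alpha}$. By the symmetry between $\alpha$ and $\beta$, it suffices to exclude that $p\in\gamma_{\alpha\beta}\cap\delta_{\alpha\beta}$.

Assume this is the case, and let $q$ be the touching of $\alpha$ and $\beta$. Follow $\gamma$ and $\delta$ backwards from $p$ until they reach $\alpha$, and join the two endpoints within $\alpha\setminus\{q\}$. This gives a simple closed curve $A$. Follow $\gamma$ and $\delta$ forwards from $p$ until they reach $\beta$, and join the two endpoints within $\beta\setminus\{q\}$. This gives a simple closed curve $B$, and $A\cap B=\{p\}$.

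The discs $D_\gamma$ and $D_\delta$ meet only in $p$, and each lies to the left of its boundary. So the counterclockwise order of the four branches at $p$ is
\[
\text{outgoing }\gamma,\quad\text{incoming }\gamma,\quad
\text{outgoing }\delta,\quad\text{incoming }\delta .
\]
The curve $A$ uses the incoming branches and $B$ uses the outgoing ones. Thus $A$ and $B$ cross at their only common point, contradicting the Jordan curve theorem.
\end{claimproof}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[>=stealth,font=\small]
 \begin{scope}
  \fill[black!12] (-2.8,-1.3) rectangle (-2,1.3);
  \fill[black!12] (2,-1.3) rectangle (2.8,1.3);
  \draw (-2,-1.3) -- (-2,1.3);
  \draw (2,-1.3) -- (2,1.3);
  \node at (-2.4,0) {$D_\alpha$};
  \node at (2.4,0) {$D_\beta$};
  \draw[thick,->] (-2,1) parabola bend (0,0) (2,1);
  \draw[thick,->] (2,-1) parabola bend (0,0) (-2,-1);
  \fill (0,0) circle (1.8pt) node[above] {$p$};
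  \node at (1.1,0.8) {$\gamma_{\alpha\beta}$};
  \node at (-1.1,-0.8) {$\delta_{\beta\alpha}$};
  \node at (0,-1.7) {(a)};
 \end{scope}
 \begin{scope}[xshift=7cm]
  \draw[thick,->] (-2,1) parabola bend (0,0) (2,1);
  \draw[thick,->] (2,-1) parabola bend (0,0) (-2,-1);
  \fill (0,0) circle (1.8pt) node[above] {$p$};
  \node at (2.25,1) {$\gamma$};
  \node at (-2.25,-1) {$\delta$};
  \node at (-1,0.9) {$c-t$};
  \node at (1,0.9) {$c+t$};
  \node at (1,-0.9) {$-c+t$};
  \node at (-1,-0.9) {$-c-t$};
  \node at (0,-1.7) {(b)};
 \end{scope}
\end{tikzpicture}
\caption{(a) Two curves touching between $D_\alpha$ and $D_\beta$ travel in opposite directions. (b) The weights around a touching in the proof of Claim~\ref{cl:map}.}
\label{fig}
\end{figure}

Cut the pseudocircles at their touchings, but not at their crossings. This produces $2m$ directed open arcs, which we call \emph{segments}. At every touching two segments end and two segments start. An assignment of real weights to the segments is \emph{balanced} if, at every touching, the two ending segments have opposite weights and the two starting segments have opposite weights. Let $W$ be the vector space of balanced assignments.

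\begin{claim}\label{cl:balanced}
$\dim W\le m/2$.
\end{claim}

\begin{claimproof}
Join two segments by a red edge if they end at the same touching, and by a blue edge if they start at the same touching. Every segment has one edge of each color, so the segments split into cycles of alternating colors. Every pseudocircle has more than one touching, so the two endpoints of a segment are distinct. A cycle of length two would therefore give two pseudocircles that touch twice. Hence all cycles have length at least four, and there are at most $2m/4$ of them. A balanced assignment is determined by one weight from each cycle.
\end{claimproof}

A \emph{circulation} assigns a real number $z(\alpha,\beta)$ to every ordered pair of pseudocircles, with $z(\alpha,\beta)=0$ unless $\alpha$ and $\beta$ touch, such that
\[
z(\alpha,\beta)=-z(\beta,\alpha)
\qquad\text{and}\qquad
\sum_{\beta}z(\alpha,\beta)=0\quad\text{for every }\alpha .
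\]
By antisymmetry there are $m$ unknowns, and the $n$ equations on the right add up to $0=0$. So the space $Z$ of circulations satisfies $\dim Z\ge m-n+1$.

\begin{claim}\label{cl:map}
There is an injective linear map from $Z$ to $W$.
\end{claim}

\begin{claimproof}
Let $z\in Z$. For a pseudocircle $\gamma$ and a point $x\in\gamma$, define
\[
f_\gamma(x)=\sum_{(\alpha,\beta)\,:\;x\in\gamma_{\alpha\beta}} z(\alpha,\beta),
\]
where $(\alpha,\beta)$ ranges over the ordered pairs of touching pseudocircles other than $\gamma$.

As $x$ moves along $\gamma$, this sum can change only where $\gamma$ meets another pseudocircle $\delta$. By simplicity, only terms with $\delta\in\{\alpha,\beta\}$ can appear or disappear there. While $x\in D_\delta$, no such term is present. Just before $x$ reaches $D_\delta$, these terms are the $z(\alpha,\delta)$ for all $\alpha\ne\gamma$ touching $\delta$. Just after $x$ leaves $D_\delta$, they are the $z(\delta,\beta)$ for all $\beta\ne\gamma$ touching $\delta$. Since $z$ is a circulation, their sums are
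\begin{equation}\label{eq}
\sum_{\alpha\ne\gamma}z(\alpha,\delta)=-z(\gamma,\delta)
\qquad\text{and}\qquad
\sum_{\beta\ne\gamma}z(\delta,\beta)=z(\gamma,\delta),
\end{equation}
respectively. If $\delta$ crosses $\gamma$, then both sums are zero. Hence $f_\gamma$ is constant on each segment of $\gamma$, and we take this constant as the weight of the segment. The weights depend linearly on~$z$.

Now let $\gamma$ and $\delta$ touch at $p$, and put $c=f_\gamma(p)$ and $t=z(\gamma,\delta)$. Since $p\in D_\gamma\cap D_\delta$, the sums $f_\gamma(p)$ and $f_\delta(p)$ involve only pairs disjoint from $\{\gamma,\delta\}$. By Claim~\ref{cl:opposite}, the term $z(\alpha,\beta)$ occurs in the first sum exactly when $z(\beta,\alpha)$ occurs in the second. Thus $f_\delta(p)=-c$. Applying~\eqref{eq} to both curves gives the four weights at $p$, as in Figure~\ref{fig}(b):
\[
\begin{array}{c|cc}
 & \text{segment ending at }p & \text{segment starting at }p\\ \hline
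\gamma & c-t & c+t\\
\delta & -c+t & -c-t
\end{array}
\]
Each column sums to zero, so the assignment is balanced. The two weights in the first row differ by $2z(\gamma,\delta)$, so the assignment determines $z$.
\end{claimproof}

Claims~\ref{cl:balanced} and~\ref{cl:map} give
\[
m-n+1\;\le\;\dim Z\;\le\;\dim W\;\le\;m/2 .
\]
Hence $m\le 2n-2$, contrary to the choice of $\cA$.
\end{proof}

\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

\noindent\textbf{Corollary~\ref{cor}.} \emph{In a simple arrangement of $n\ge3$ pairwise intersecting pseudocircles, the number of digons plus the number of touchings is at most $2n-2$.}

\begin{proof}
A digon is one of the four regions determined by two crossing pseudocircles $\alpha$ and $\beta$. By simplicity, its closure meets no third pseudocircle. Any two of the four regions together have all of $\alpha$ or all of $\beta$ on their boundaries. Since a third pseudocircle meets both $\alpha$ and $\beta$, at most one of the regions is a digon. Two digons whose closures meet would share a vertex, and so would come from the same pair of pseudocircles. Hence the closed digons are pairwise disjoint.

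Shrink each closed digon to a point. Its two pseudocircles then touch at that point, and all other intersections are unchanged. The result is a simple arrangement of $n$ pairwise intersecting pseudocircles with one touching for each digon and each touching of the original arrangement. Now apply Theorem~\ref{thm}.
\end{proof}

\begin{thebibliography}{9}\small

\bibitem{ADKPR1}
E.~Ackerman, G.~Dam\'asdi, B.~Keszegh, R.~Pinchasi, R.~Raffay:
On the number of digons in arrangements of pairwise intersecting circles.
Combinatorica \textbf{45}(3), Article~30 (2025). arXiv:2406.02276.

\bibitem{ADKPR2}
E.~Ackerman, G.~Dam\'asdi, B.~Keszegh, R.~Pinchasi, R.~Raffay:
The maximum number of digons formed by pairwise intersecting pseudocircles.
In: SoCG 2025, LIPIcs \textbf{332}, 2:1--2:14 (2025). arXiv:2412.10023.

\bibitem{ANPPSS}
P.\,K.~Agarwal, E.~Nevo, J.~Pach, R.~Pinchasi, M.~Sharir, S.~Smorodinsky:
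Lenses in arrangements of pseudo-circles and their applications.
J.~ACM \textbf{51}(2), 139--186 (2004).

\bibitem{B}
M.~Balko:
Proof of the Harary--Hill conjecture: an exposition.
arXiv:2610.34444 (2026).

\bibitem{D}
G.~Dam\'asdi:
Geometric realizations with strong self-duality, Part~I: Non-bipartite quadrangulations of the projective plane and strongly involutive self-dual graphs.
arXiv:2610.06300 (2026).

\bibitem{FRS}
S.~Felsner, S.~Roch, M.~Scheucher:
Arrangements of pseudocircles: On digons and triangles.
Computing in Geometry and Topology \textbf{3}(1), doi:10.57717/cgt.v3i1.67. arXiv:2208.12110 (2022).

\bibitem{G}
B.~Gr\"unbaum:
Arrangements and Spreads.
CBMS Regional Conference Series in Mathematics \textbf{10}, AMS (1972).

\bibitem{M}
S.~Mac Lane:
A combinatorial condition for planar graphs.
Fund. Math. \textbf{28}, 22--32 (1937).

\bibitem{T}
W.\,T.~Tutte:
Toward a theory of crossing numbers.
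J.~Combin. Theory \textbf{8}, 45--53 (1970).

\end{thebibliography}
\end{document}
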